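# Two extensions of Reider's theorem without Bridgeland stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram, Fleck, Pan and Sullivan proved Reider-type positivity theorems for the blow-up of projective space along a surface and for the Hilbert schemes of points of the surface. We replace their wall-crossing argument by an induction on ordinary coherent sheaves. We also lower one bound from 25 to 22 and correct an omission in the hypotheses.

## 1. Results

Let $S$ be a smooth complex projective surface, $D$ an ample divisor, and $L=K_S+D$. As in Reider's theorem, a *curve* on $S$ is a nonzero effective divisor. Consider the condition

$$(R_k)\qquad D\cdot C>C^2+k\quad\text{for every curve $C$ with } C^2\le 0 .$$

If $D^2>9$ and $(R_2)$ holds, then $|L|$ embeds $S$ in $\mathbb P^N$ [Re]. Let $b:Y\to\mathbb P^N$ be the blow-up along $S$, with hyperplane class $H$ and exceptional divisor $E$. A *secant line* is a line, not contained in $S$, that meets $S$ in length at least 2. Let $\Sigma\subset Y$ be the union of the strict transforms of the secant lines.

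**Theorem A.** *Assume $D^2>9$ and $(R_2)$.*

- **(a₁)** *If $D^2\ge16$, then $3H-E$ is nef.*
- **(a₂)** *If $D^2>16$ and $(R_3)$ holds, then $3H-E$ is ample.*
- **(b₁)** *If $D^2\ge22$ and $(R_3)$ holds, then $2H-E$ is nef.*
- **(b₂)** *If $D^2>25$ and $(R_4)$ holds, then $\Sigma$ is a $\mathbb P^1$-bundle over $S^{[2]}$. A multiple of $2H-E$ defines a birational morphism $(Y,\Sigma)\to(Y_0,S^{[2]})$, which is the bundle projection on $\Sigma$ and an isomorphism off $\Sigma$.*

On the Hilbert scheme $S^{[d]}$, let $L^{[d]}$ be the pull-back of the symmetrized divisor, and let $B$ be the divisor of non-reduced schemes.

**Theorem B.** *If $D^2>9d$ and $D\cdot C>C^2+2d$ for every curve with $C^2<d$, then $L^{[d]}-B$ is ample.*

### Previous work and what is new

These are Theorems 7.1 and 7.2 of [BFPS], with the correction explained below and with $22$ in place of their $25$ in (b₁). Theirs is the only earlier proof I know. It constructs a "Drinfeld family" of complexes on $Y$, locates its walls in the space of Bridgeland stability conditions, and applies the positivity lemma of Bayer and Macrì [BM]. That strategy was applied to Hilbert schemes in [B+]. Vermeire [Ve], extending work of Bertram on curves, obtained the contraction in (b₂) under hypotheses on the equations and syzygies of $S$.

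The proof here uses no derived categories, tilted hearts, walls or positivity lemma. All the nefness and ampleness statements are proved in §§2–4. Beyond standard sheaf cohomology, they use only Harder–Narasimhan filtrations, Bogomolov's inequality and the Hodge index theorem.

For (b₂), the argument in [BFPS] identifies the locus to be contracted. In §5 we also construct the projective contraction, using standard theorems on linear series. We do not claim that $|2H-E|$ itself is free. That would mean that $S$ is cut out by quadrics, which [BFPS] leave open.

Several ideas are borrowed:

- The function $\ell$ below is the equation of a wall in [BFPS], and the sheaf $\mathcal I$ of §4 takes the place of their Drinfeld family.
- Pushing forward a highly twisted family comes from [BM].
- Lemma 1(ii) is a sheaf version of the bounds on higher-rank walls in [B+, BFPS].
- Extending by $\mathcal O(-D)$ is the device of Mumford and Reider.

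### A necessary correction

In (a₂), (b₁) and (b₂), [BFPS] impose the inequality of $(R_3)$ or $(R_4)$ only for $C^2=-1,0$. For $C^2\le-2$, that inequality is automatic except in these cases:

- $(C^2,D\cdot C)=(-2,1)$, for $(R_3)$ and $(R_4)$;
- $(C^2,D\cdot C)=(-2,2)$ or $(-3,1)$, for $(R_4)$.

**The statements are false if any of these cases is allowed.** Let $(-e,j)$ be one of the three pairs. Take a ruled surface over an elliptic curve, with fibre $f$ and a section $C_0$ satisfying $C_0^2=-e$. The divisor $D=5C_0+(5e+j)f$ is ample, with $D^2\ge60$ and $D\cdot C_0=j$.

Every curve is numerically $\alpha C_0+\beta f$ with $\alpha,\beta\ge0$. If $C^2\ge-1$, then $\beta\ge1$, so $D\cdot C\ge5$. Thus all the printed hypotheses hold. But $C_0$ is embedded with degree $e+j$.

If $e+j=3$, then $C_0$ is a plane cubic. A general line in its plane has $(3H-E)$-degree $\le0$ and $(2H-E)$-degree $<0$, contradicting (a₂), (b₁) and (b₂). If $e+j=4$, then $C_0$ is an elliptic quartic in a $\mathbb P^3$. A general point of this $\mathbb P^3$ lies on two secant lines, contradicting (b₂).

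## 2. Two lemmas

In this section $D$ may be an ample $\mathbb Q$-divisor. Fix $c\ge1$ and $\theta\in\{\frac13,\frac14\}$, and assume

$$(*)\qquad \theta(1-\theta)D^2\ge2c,\qquad D\cdot C-C^2\ge2c\ \text{ for every curve with } D\cdot C<\theta D^2 .$$

For a coherent sheaf $F$ on $S$, define the additive functions

$$\deg F=\frac{c_1(F)\cdot D}{D^2},\qquad \ell(F)=\operatorname{ch}_2(F)+\tfrac12c_1(F)\cdot D+c\operatorname{rk}F .$$

For a divisor $C$ and a finite subscheme $Z$ of length $|Z|$,

$$\ell(I_Z(-C))=\ell(I_Z(C-D))=c-|Z|-\tfrac12(D\cdot C-C^2).\tag{1}$$

*Slope* means $\deg/\operatorname{rk}$, so $\mathcal O(-D)$ has slope $-1$. The *HN factors* of $F$ are the Harder–Narasimhan factors of $F/\text{torsion}$.

Call $F$ *high* if all its HN factors have slope $>-\theta$. Torsion sheaves are high, and so are quotients of high sheaves. Every $F$ has a largest high subsheaf $F^+$. The quotient $F/F^+$ is built from the HN factors of slope $\le-\theta$.

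**Lemma 1.**

(i) *A semistable torsion-free sheaf of slope in $[\theta-1,-\theta]$ has $\ell\le0$.*

(ii) *Let $F$ be high, and suppose $F/F'$ has rank $\le1$ and degree $\le0$. Then every quotient $Q$ of $F'$ satisfies $\deg Q>-\theta(\operatorname{rk}Q+1)$. In particular, the HN factors of $F'$ have slope $>-2\theta\ge\theta-1$.*

*Proof.* (i) Let the sheaf have rank $r$ and slope $\mu$. Bogomolov's inequality $\operatorname{ch}_2\le c_1^2/2r$ [HL, Theorem 3.4.1] and the Hodge index theorem give
$$\ell/r\le c+\tfrac12\mu(1+\mu)D^2\le c-\tfrac12\theta(1-\theta)D^2\le0 .$$

(ii) The sheaf $F/\ker(F'\to Q)$ is high. It has rank $\le\operatorname{rk}Q+1$ and degree $\le\deg Q$. ∎

Let $T$ be a smooth connected projective curve, and let $p,q$ be the projections of $S\times T$ to $S$ and $T$. We suppress pull-backs of line bundles.

**Lemma 2.** *Let $\mathcal J$ be a $T$-flat coherent sheaf on $S\times T$. Suppose that each fibre $J_t$, modulo a subsheaf of finite length, is an ideal sheaf of colength $\le d$. Let $A$ be a sufficiently high power of an ample line bundle on $T$, and put $G=p_*(\mathcal J\otimes A)$. Then $R^1p_*(\mathcal J\otimes A)=0$, and:*

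(i) *$G$ is high;*

(ii) *each nonzero subsheaf $F\subset G$ maps nontrivially to $J_t$ for all but finitely many $t$.*

*Proof.* The vanishing is Serre's.

(i) Take a general smooth curve $C\in|nD|$, of genus $g$, where $nD$ is very ample and $n\theta D^2>2d$. The classes $K_C+W-W'$, with $W,W'$ effective of degrees $d$ and $g-1-d$, depend on at most $g-1$ parameters. Choose a line bundle $\Lambda$ of degree $g-1+2d$ that is not of this form.

By duality, $H^1(\Lambda(-W))=0$ for all effective $W$ of degree $\le d$. Hence $H^1(J_t|_C\otimes\Lambda)=0$ for every $t$, so $R^1q_*(\mathcal J|_{C\times T}\otimes\Lambda)=0$. Serre vanishing on $T$ now gives
$$H^1(C\times T,\ \mathcal J|_{C\times T}\otimes\Lambda\otimes A)=0 .$$

For $A$ large, $G|_C=p_*(\mathcal J|_{C\times T}\otimes A)$, so $H^1(G|_C\otimes\Lambda)=0$ by the Leray sequence. Every nonzero torsion-free quotient $Q$ of $G$ therefore satisfies
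$$0\le\chi(Q|_C\otimes\Lambda)=nD^2\deg Q+2d\operatorname{rk}Q .$$
Thus $Q$ has slope $>-\theta$.

(ii) The image $\mathcal K$ of $p^*F\to\mathcal J\otimes A$ is nonzero and $T$-flat, so all its fibres are nonzero. By generic flatness of $(\mathcal J\otimes A)/\mathcal K$, the map $\mathcal K_t\to J_t$ is injective for all but finitely many $t$. ∎

## 3. Proof of Theorem B

Take $c=d$ and $\theta=\frac13$. We first show that $(*)$ implies that $L^{[d]}-B$ is nef, allowing $D$ to be a $\mathbb Q$-divisor.

Given $T\to S^{[d]}$, let $\Gamma\subset S\times T$ be the corresponding family, and apply Lemma 2 to $\mathcal J=I_\Gamma$. With $k=\chi(A)$, we get
$$0\to G\to\mathcal O_S^{\,k}\to\tau\to0,\qquad \tau=p_*(\mathcal O_\Gamma\otimes A).$$

**Claim.** *Every high subsheaf $F\subset G$ has $\ell(F)\le0$.*

We use induction on the rank. If $F\ne0$, choose a nonzero map $F\to J_t$. Let $F'$ be its kernel and $I_Z(-C)$ its image, where $C\ge0$.

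If $C=0$, then $|Z|\ge d$. Otherwise $C$ is a curve with $D\cdot C<\theta D^2$, because the image is high. In both cases the image has $\ell\le0$, by (1) and $(*)$. Lemma 1 and induction give
$$\ell(F)\le\ell(F')\le\ell(F'^+)\le0 .$$
This proves the claim, and in particular $\ell(G)\le0$.

Now $L\cdot c_1(\tau)=L\cdot p_*[\Gamma]=L^{[d]}\cdot T$. Also, the rank $d$ bundle $q_*\mathcal O_\Gamma$ has degree $-\frac12B\cdot T$. Riemann–Roch on $S$ and then on $T$ gives
$$\ell(\tau)=\chi(\tau)+\tfrac12L\cdot c_1(\tau)=dk+\tfrac12(L^{[d]}-B)\cdot T .$$
Hence $(L^{[d]}-B)\cdot T=-2\ell(G)\ge0$, as required.

Now assume the hypotheses of Theorem B, and let $C$ be a curve with $D\cdot C<D^2/3$. The Hodge index theorem gives $D\cdot C>3C^2$. Therefore $D\cdot C-C^2\ge2d+1$: this follows from the last inequality if $C^2\ge d$, and from the hypothesis if $C^2<d$.

It follows that $(1-\eta)D$ satisfies $(*)$ for small rational $\eta>0$. So $(K_S+sD)^{[d]}-B$ is nef for $s=1-\eta$. It is ample for $s\gg0$, since $-B$ is relatively ample for the Hilbert–Chow morphism. By convexity it is ample for $s=1$. ∎

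## 4. Positivity on the blow-up

### A family of sheaves on $Y$

Embed $E=S\times_{\mathbb P^N}Y$ in $S\times Y$, and let $\mathcal I$ be its ideal sheaf. Since $E$ is a Cartier divisor in $Y$, the sheaf $\mathcal O_E$ has Tor-dimension one over $Y$. Hence $\mathcal I$ is flat over $Y$.

Its fibre $J_y$ is $\mathcal O_S$ if $y\notin E$. If $y\in E$ lies over $x\in S$, there is an exact sequence
$$0\to\mathbb C_x\to J_y\to I_x\to0,$$
in which $\mathbb C_x$ is generated by a local equation $z$ of $E$ in $Y$. In both cases $\ell(J_y)=c$.

Write $q$ also for the projection $S\times Y\to Y$. Then
$$q_*(\mathcal I\otimes L)=\ker\big(H^0(L)\otimes\mathcal O_Y\twoheadrightarrow\mathcal O_E(H)\big).$$
The higher direct images vanish, since $H^i(L)=0$ for $i>0$ by Kodaira vanishing. So this sheaf is a vector bundle of rank $N+1$, and its formation commutes with base change. Evaluation of linear forms gives a surjection
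$$\epsilon:q_*(\mathcal I\otimes L)\to\mathcal O_Y(H-E),$$
and hence nonzero functionals $\epsilon_y:H^0(J_y(L))\to\mathbb C$.

Call a subsheaf $J'\subset J_y$ *null* if $\epsilon_y$ vanishes on $H^0(J'(L))$. For $y\notin E$, an ideal $I_Z$ is null exactly when $b(y)$ lies in the linear span of $Z$.

**Lemma 3.** *A null subsheaf $J'\subset J_y$ is torsion-free. If it has finite colength $j$, then $j\ge2$, and $j=2$ forces $y\in\Sigma$.*

*Proof.* Choose homogeneous coordinates $s_0,\dots,s_N$ with $b(y)=(1:0:\dots:0)$, and put $u_i=s_i/s_0$. If $y\in E$, then $\epsilon(zs_0)$ generates $\mathcal O_Y(H-E)$ at $y$. So $J'$ does not contain $\mathbb C_x$, and is torsion-free.

Over a neighbourhood of $y$, the sections
$$\delta_i=s_i\otimes1-s_0\otimes u_i\qquad(1\le i\le N)$$
generate $\mathcal I\otimes L$. They form a basis of $\ker\epsilon_y$. Thus $\ker\epsilon_y$ generates $J_y(L)$. Since $J'\ne J_y$, the inclusion $H^0(J'(L))\subset\ker\epsilon_y$ is strict. Therefore
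$$N+1-j\le h^0(J'(L))\le N-1,$$
and $j\ge2$.

Suppose $j=2$. After a linear change of coordinates, $\delta_2,\dots,\delta_N$ are sections of $J'(L)$. The sheaf $J'$ maps isomorphically onto an ideal $I_Z\subset\mathcal O_S$ of colength 2. So the line $\lambda=\{s_2=\dots=s_N=0\}$ contains both $Z$ and $b(y)$. If $y\notin E$, we are done.

Let $y\in E$ lie over $x$. Take a germ $f=\sum_{i\ge2}f_iu_i$ on $\mathbb P^N$ at $x$ that vanishes on both $\lambda$ and $S$. Trivializing $L$ by $s_0$, we have
$$\sum_{i\ge2}(f_i\otimes1)\delta_i=-\sum_{i\ge2} f_i\otimes u_i\equiv-1\otimes f\pmod{\mathfrak m_y\mathcal I}.$$
The left side gives a germ of $J'$. The right side gives the torsion element $-(f/z)(y)\cdot z$. Hence $(f/z)(y)=0$.

The point $y$ of the blow-up is determined by the surjection $I_S\to\mathbb C_x$, $f\mapsto(f/z)(y)$. We have shown that this surjection factors through $I_S/(I_S\cap I_\lambda)=I_S\mathcal O_\lambda$. So $\lambda\not\subset S$, and $y$ lies on the strict transform of $\lambda$. ∎

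### The main inequality

**Proposition 4.** *Assume $(*)$ with $\theta=\frac14$ and $1\le c\le3$. Let $T\to Y$ be a morphism. If $c>2$, assume that infinitely many points of $T$ map outside $\Sigma$. Then*
$$\big(cH-(c-1)E\big)\cdot T\ge0 .$$

*Proof.* Apply Lemma 2 to the pull-back $\mathcal J$ of $\mathcal I$. Put $k=\chi(A)$, $e=H\cdot T$ and $m=E\cdot T$.

Consider $\mathcal J\to\mathcal O_{S\times T}$. If $T$ does not map into $E$, this map is injective, with cokernel of length $m$. Otherwise its kernel and cokernel are line bundles of degrees $-m$ and $0$ on the graph of $T\to S$. In both cases $[\mathcal O]-[\mathcal J]$ is the class of a zero-cycle of degree $m$ in the Grothendieck group. Hence $\ell(G)=ck-m$.

For any map $\phi:F\to G$, let $\rho(F)$ be the rank of the composite
$$H^0(F(L))\to H^0(G(L))\xrightarrow{\ \epsilon\ }H^0\big(T,A\otimes\mathcal O_T(H-E)\big).$$
For $A$ large, the target has dimension $k+e-m$. Call $\phi$ *admissible* if $F$ is high and $\ker\phi$ is torsion-free with all HN factors of slope $\le-1$.

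**Claim.** *If $\phi:F\to G$ is admissible, then $\ell(F)\le c\rho(F)$.*

For the identity map of $G$, the claim gives $ck-m\le c(k+e-m)$, which is the proposition.

To prove the claim, put
$$h(F)=c_1(F)\cdot D+(D^2-1)\operatorname{rk}F .$$
This additive function is integer-valued, and $h(\mathcal O(-D))=-1$. It is nonnegative on torsion sheaves and positive on sheaves of positive rank and slope $\ge-\frac34$. We use induction on the nonnegative integer $h(F)+\rho(F)$.

We may assume $F\ne0$. Then $\phi\ne0$ by admissibility. By Lemma 2, choose $t$ such that $F\to J_t$ is nonzero, with $t$ mapping outside $\Sigma$ if $c>2$. Let $F'$ be the kernel and $J'$ the image. Then
$$\ell(J')\le c,\qquad\text{and}\qquad \ell(J')\le0\ \text{ if $J'$ is null.}\tag{2}$$
Indeed, there are three possibilities.

- $J'=\mathbb C_x$. Then $\ell(J')=1$, and $J'$ is not null.
- $J'$ has finite colength $j$. Then $\ell(J')=c-j$, and $j\ge c$ if $J'$ is null, by Lemma 3.
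- $J'/\text{torsion}=I_Z(-C)$ for a curve $C$. As $J'$ is high, $D\cdot C<D^2/4$. By (1) and $(*)$, $\ell(J')$ is at most the length of the torsion. This length is at most 1, and is 0 if $J'$ is null.

We next construct a map $F_1\to F'$ such that
$$\ell(F)-c\rho(F)\le\ell(F_1)-c\rho(F_1),\qquad h(F_1)+\rho(F_1)<h(F)+\rho(F).\tag{3}$$

*Case 1: $H^1(F'(L))=0$.* Take $F_1=F'$. If $J'$ is null, then $\ell(J')\le0$ and $h(J')>0$, which gives (3).

If $J'$ is not null, we use the surjectivity of $H^0(F(L))\to H^0(J'(L))$. It shows that $\epsilon_t$ is nonzero on some section of $F(L)$, whereas $\epsilon_t$ vanishes on all sections of $F'(L)$. So $\rho(F')\le\rho(F)-1$, and (3) follows from (2).

*Case 2: $H^1(F'(L))\ne0$.* By Serre duality there is a non-split extension
$$0\to\mathcal O(-D)\to F_1\to F'\to0 .$$
Then $\ell(F_1)=\ell(F')+c\ge\ell(F)$ by (1) and (2). Also $\rho(F_1)\le\rho(F)$ and $h(F_1)=h(F')-1<h(F)$. This gives (3).

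In either case the composite $F_1^+\to G$ is admissible: its kernel is a subsheaf of $\ker\phi$, or of an extension of $\ker\phi$ by $\mathcal O(-D)$. It remains to show that every HN factor of $F_1/F_1^+$ has $\ell\le0$ and $h\ge0$. Then (3) holds with $F_1^+$ in place of $F_1$, and induction finishes the proof.

For factors of slope in $[-\frac34,-\frac14]$ this follows from Lemma 1(i). By Lemma 1(ii), there are no other factors in Case 1.

In Case 2, let $Q$ be the quotient of $F_1$ built from all HN factors of slope $<-\frac34$, and suppose it has rank $r>0$. By Lemma 1(ii), $Q$ is not a quotient of $F'$, so $\mathcal O(-D)$ injects into $Q$. Applying the same lemma to $Q/\mathcal O(-D)$ gives
$$-\tfrac34r>\deg Q>-1-\tfrac14r .$$
Hence $r=1$, and $Q=I_Z(C-D)$ with $C\ge0$ and $D\cdot C<D^2/4$.

If $C=0$, then $\mathcal O(-D)\to Q$ is an isomorphism and the extension splits. So $C$ is a curve. Now $\ell(Q)\le0$ by (1) and $(*)$, and $h(Q)=D\cdot C-1\ge0$. ∎

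### Proof of (a₁), (a₂) and (b₁)

Let $C$ be a curve with $C^2>0$ and $D\cdot C<D^2/4$. The Hodge index theorem gives $D\cdot C>4C^2$, so $D\cdot C-C^2\ge4$. Equality requires $C^2=1$ and $D\cdot C=5$, and hence $D^2\le25$.

Thus the hypotheses of each part of Theorem A imply $(*)$, with $\theta=\frac14$ and the following value of $c$.

| Part | $c$ | Conclusion of Proposition 4 |
|---|---|---|
| (a₁) | $3/2$ | $3H-E$ is nef |
| (a₂) | $11/7$ | $11H-4E$ is nef |
| (b₁) | $2$ | $2H-E$ is nef |
| (b₂) | $7/3$ | $7H-4E$ is nonnegative on irreducible curves with infinitely many points outside $\Sigma$ |

This proves (a₁) and (b₁). In (a₂), the class $sH-E$ is nef for $s=11/4$ and ample for $s\gg0$, so it is ample for $s=3$. ∎

## 5. The contraction

Assume the hypotheses of (b₂), and put $P=2H-E$. We first describe $\Sigma$, and then deduce the contraction from the last row of the table.

We use the Beltrametti–Sommese form of Reider's theorem [BS, Theorem 2.1]. It says that if $D^2\ge17$, then every length 4 subscheme imposes independent conditions on $|L|$, unless some curve satisfies
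$$D\cdot C-4\le C^2<\tfrac12D\cdot C<4 .$$
For $C^2\le0$ this is excluded by $(R_4)$. For $C^2>0$ it is excluded by $(D\cdot C)^2\ge26\,C^2$. Consequently:

$$\text{every plane meets $S$ in length $\le3$, and every line meets $S$ in length $\le2$.}\tag{4}$$

For a line bundle $M$ on $S$, let $\mathcal E_M$ be the bundle on $S^{[2]}$ with fibres $H^0(M|_Z)$. Its first Chern class is $M^{[2]}-B/2$. Let $\pi:\mathbb P(\mathcal E_L)\to S^{[2]}$ be the family of secant lines.

The preimage of $S$ in $\mathbb P(\mathcal E_L)$ contains the universal subscheme $\Phi$, and equals it on each fibre by (4). Since $\Phi$ is flat over $S^{[2]}$, the two are equal. As $\Phi$ is a Cartier divisor, we obtain a morphism $\sigma:\mathbb P(\mathcal E_L)\to Y$ with image $\Sigma$ and with $\sigma^*E=\Phi$.

**Lemma 5.** *The morphism $\sigma$ is a closed embedding. On each fibre of $\pi$, its conormal bundle is a sum of line bundles of nonnegative degree.*

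*Proof.* Suppose distinct secant lines $\lambda_1,\lambda_2$ meet at $x$ and span a plane $\Pi$. Put $Z_i=\lambda_i\cap S$. By (4), $x\in S$ and $\Pi\cap S=Z_1\cup Z_2$ as schemes.

Let $u$ be a local equation of $\lambda_2$ in $\Pi$, and let $a$ be the length of $Z_1$ at $x$. Then $u^a$ vanishes on $Z_1\cup Z_2$ near $x$, so it lifts to a germ $f\in I_S$. This germ generates $I_S\mathcal O_{\lambda_1}$ and vanishes on $\lambda_2$. So the two strict transforms are disjoint, and $\sigma$ is injective.

Next let $\mathcal N$ be the normal bundle in $Y$ of the strict transform of a secant line $\lambda$. We show that $H^0(\mathcal N(-1))=0$. Otherwise some nonzero section of $\mathcal N$ vanishes at a point $o\notin E$. It induces a nontrivial first-order deformation of $\lambda$ fixing $o$.

Such a deformation lies in a fixed plane $\Pi$. It has the form $\{v=\eta u\}$, where $\eta^2=0$ and $(u,v)$ are affine coordinates on $\Pi$, centred at $o$, on a chart containing $\lambda\cap S$. The pull-back $Z'$ of the Cartier divisor $E$ to the deformed line is flat over $\mathbb C[\eta]$, so it has length 4. On $Z'$ the function $u$ is a unit and $\eta=v/u$. Hence $Z'$ embeds in $\Pi\cap S$, contradicting (4).

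Thus nonzero sections of $\mathcal N$ vanish nowhere. Put $Z=\lambda\cap S$. The map $T_ZS^{[2]}\to H^0(\mathcal N)$ is injective, since intersecting with $E$ recovers the deformation of $Z$. Therefore $T_ZS^{[2]}\otimes\mathcal O$ is a subbundle of $\mathcal N$, and $\sigma$ is an immersion.

The quotient bundle $\mathcal N'$ is the restriction of the normal bundle of $\Sigma$. It satisfies $H^0(\mathcal N'(-1))=0$, because $H^1(\mathcal O(-1))=0$. This is the last assertion. ∎

**The restriction of $P$ to $\Sigma$.** The class $P$ has degree zero on the fibres of $\pi$, so $P|_\Sigma=\pi^*\Theta$ for some line bundle $\Theta$. Pushing forward
$$0\to\mathcal O_\Sigma(P)\to\mathcal O_\Sigma(2H)\to\mathcal O_\Phi(2H)\to0$$
gives
$$\Theta=c_1(\operatorname{Sym}^2\mathcal E_L)-c_1(\mathcal E_{2L})=L^{[2]}-B .$$
This is ample by Theorem B, whose hypothesis for $C^2=1$ holds because $(D\cdot C)^2\ge26$.

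**Positivity off $\Sigma$.** Write $5P=P'+A_0$, where $P'=7H-4E$ and $A_0=3H-E$. By §4, $P$ is nef and $A_0$ is ample.

Let $X\not\subset\Sigma$ be a subvariety of dimension $a>0$. General complete intersection curves on $X$ have no component in $\Sigma$, so $P'$ is nonnegative on them. By continuity, $P'\cdot X$ is nonnegative against any product of $a-1$ nef classes. Hence
$$\big((5P)^a-A_0^a\big)\cdot X=\sum_{i=0}^{a-1}P'\cdot(5P)^iA_0^{a-1-i}\cdot X\ge0 .$$
So $P^a\cdot X>0$. Moreover $\Sigma\ne Y$, since $\Sigma$ has Picard number at least 3 and $Y$ has Picard number at most 2. In particular $P$ is big.

**Lifting sections.** We use two standard theorems on a smooth projective variety $Y$.

- *Nakamaye's theorem* [La, Theorem 10.3.5]. Let $P$ be nef and big, and $A$ ample. For $n\gg0$, the stable base locus of $nP-A$ is the union of the positive-dimensional subvarieties $X$ with $P^{\dim X}\cdot X=0$.
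- *Nadel vanishing* [La, §9.4]. Let $\mathfrak a$ be a nonzero ideal with $\mathfrak a(rM)$ globally generated, and let $\mathfrak j$ be the multiplier ideal of $\mathfrak a^{1/r}$. Then $H^1(\mathfrak j(M'))=0$ whenever $M'-K_Y-M$ is ample.

Let $\mathfrak s$ be the ideal of $\Sigma$. Choose a very ample $A$ such that $A-K_Y$ is ample and $\mathfrak s^N(A)$ is globally generated. By Nakamaye's theorem, there are $n_0,r>0$ such that the base ideal $\mathfrak b$ of $|r(n_0P-2A)|$ is trivial off $\Sigma$. In particular $|rn_0P|$ is free off $\Sigma$.

Let $\mathfrak j$ be the multiplier ideal of $(\mathfrak b\,\mathfrak s^{Nr})^{1/r}$. It is trivial off $\Sigma$, and it lies in $\mathfrak s$ because $N\ge\operatorname{codim}\Sigma$. So $\mathfrak s^k\subset\mathfrak j\subset\mathfrak s$ for some $k$. Nadel vanishing with $M=n_0P-A$ gives $H^1(\mathfrak j(nP))=0$ for $n\ge n_0$.

By Lemma 5, the sheaves $\mathfrak s^i/\mathfrak s^{i+1}=\operatorname{Sym}^i(\mathfrak s/\mathfrak s^2)$ have $R^1\pi_*=0$. Since $\Theta$ is ample,
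$$H^1\big((\mathfrak s^i/\mathfrak s^{i+1})(nP)\big)=0\qquad(1\le i<k,\ n\gg0).$$
So every section of $nP|_\Sigma$ lifts to $(\mathcal O/\mathfrak s^k)(nP)$. Its image in $(\mathcal O/\mathfrak j)(nP)$ then lifts to $Y$. Therefore
$$H^0(Y,nP)\to H^0(S^{[2]},n\Theta)$$
is surjective for $n\gg0$.

**Conclusion.** For $n$ large and divisible, $|nP|$ is free. It defines a morphism with connected fibres onto a normal projective variety $Y_0$. On $\Sigma$ this morphism is $\pi$ followed by the embedding given by $|n\Theta|$.

Every contracted curve lies in $\Sigma$, so every positive-dimensional fibre lies in $\Sigma$. By Zariski's main theorem, the morphism maps $Y\setminus\Sigma$ isomorphically onto $Y_0\setminus S^{[2]}$. This proves (b₂) and completes the proof of Theorem A. ∎
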